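\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\Frac}{\mathsf{Frac}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Pois}{\mathsf{Pois}}
\newcommand{\Gauss}{\mathsf{Gauss}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

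\title{Asymptotically Lossless Lifting of Integrality Gaps\\ for Globally Constrained CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Boolean {\sc Max-CSP} with a predicate of arity $r$, in which exactly a $\mu$ fraction of the variables must be set to $1$. Ghoshal and Lee [FOCS 2023] turned Lasserre integrality gaps for this problem into hardness under the Small-Set Expansion Hypothesis, losing a factor $2^{O(r)}\log^2(1/\mu)$.

Under the same hypothesis, we show that large gaps lift with vanishing loss. A gap of ratio $\Gamma$, at a sufficiently high constant level, gives hardness within a factor $(1-O(r\Gamma^{-\Omega(1/r)}))\Gamma$, uniformly in $\mu$. Gaps of any size lift with loss $O(r^3)$, again uniformly in $\mu$, and for this a degree-two SDP gap suffices. We also show that local reductions, a class containing ours and that of Ghoshal and Lee, cannot lift every gap losslessly: they must sometimes lose a factor $\Omega(r)$.

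The hardness results rest on a lossless composition theorem for Small-Set Expansion, whose completeness is computed from a Poisson process and whose soundness is computed from its Gaussian limit.
\end{abstract}

\tableofcontents

\section{Introduction}

For a constraint satisfaction problem without global constraints, integrality gaps determine approximability. Raghavendra~\cite{Rag08} showed that a single instance with SDP value $c$ and optimum $s$ makes it Unique Games hard to tell value $c-\eps$ from value $s+\eps$.

Many problems also prescribe the number of variables set to $1$. Examples are {\sc Max-Bisection}, {\sc Densest-$k$-Subgraph} and {\sc Small-Set Expansion}. For these, Raghavendra and Tan~\cite{RT12} gave algorithms based on the Lasserre hierarchy and converted its gaps into dictatorship tests. Ghoshal and Lee~\cite{GL23} then obtained a general hardness theorem under the Small-Set Expansion Hypothesis (SSEH). For a predicate of arity $r$ and bias $\mu$, they showed that a Lasserre gap $(c,s)$ makes it hard to tell value $\Omega_r(c/\log^2(1/\mu))$ from value $O(2^rs)$. Their work leaves two questions.

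{\bf Question 1}: {\em How much of this loss is necessary?}

{\bf Question 2}: {\em Can gaps for a degree-two relaxation be lifted as well?}

We remove the dependence on $\mu$, make the dependence on $r$ polynomial, and show that the loss tends to $1$ as the gap grows. We also answer the second question affirmatively.

\subsection{Our Results}

Fix $r\ge2$, a predicate $\psi:\{0,1\}^r\to\{0,1\}$ that is not identically zero, and a rational $\mu\in(0,1/2]$. Larger biases are handled by complementing all variables. We identify $\psi$ with its multilinear extension to $[0,1]^r$.

An instance $I$ consists of variables $i$ with weights $w_i\ge0$ summing to $1$, and a distribution over constraints $e=(i_1,\dots,i_r)$, each on $r$ distinct variables. An assignment $x$ with entries in $[0,1]$ has \emph{weight} $\sum_iw_ix_i$ and \emph{value} $\Val(x)=\E_e\psi(x_{i_1},\dots,x_{i_r})$. Let $\Frac_\mu(I)$ be the largest value at weight $\mu$, and let $\Opt_\mu(I)$ be the same maximum over Boolean assignments. The constant assignment shows that $\Frac_\mu(I)\ge\mu^r$. Figure~\ref{fig:relax} lists the relaxations we use.

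\begin{figure}[ht!]
\begin{mdframed}
Each relaxation maximizes $\E_e\Pr_{X\sim\theta_e}[\psi(X)=1]$.

{\bf LP.} There are numbers $p_i\in[0,1]$ with $\sum_iw_ip_i=\mu$, and distributions $\theta_e$ on $\{0,1\}^e$ with $\Pr_{\theta_e}[X_i=1]=p_i$ for $i\in e$.

{\bf SDP.} In addition there are a unit vector $v_\emptyset$ and vectors $v_i$ with $\ip{v_i}{v_\emptyset}=\|v_i\|^2=p_i$, with $\ip{v_i}{v_j}=\Pr_{\theta_e}[X_i=X_j=1]$ for $i,j\in e$, and with
\begin{equation}\label{eq:card}
\ip{v_i}{v_j}\ge0\ \text{ for all }i,j,\qquad \sum_jw_j\ip{v_i}{v_j}=\mu p_i\ \text{ for all }i.
\end{equation}

{\bf $\ell$-round Lasserre} ($\ell\ge r$). There are consistent distributions $\theta_A$ for $|A|\le\ell$, and vectors with $\ip{v_{A,\alpha}}{v_{B,\beta}}=\Pr[X_A=\alpha,X_B=\beta]$ for $|A|,|B|\le\ell/2$. As in~\cite{RT12}, $\sum_jw_j\Pr[X_j=1,X_A=\alpha]=\mu\Pr[X_A=\alpha]$ whenever $|A|<\ell$.
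\end{mdframed}
\caption{Three relaxations, in increasing order of strength}\label{fig:relax}
\end{figure}

\begin{definition}[Gap instances and hard pairs]
A \emph{$(c,s)$-gap} for a relaxation is an instance $I$ with $\Frac_\mu(I)\le s$ and a feasible solution of value at least $c$.

A pair $(c',s')$ is \emph{hard} if the following is NP-hard: given an instance on $N$ equally weighted variables, with $\mu N$ an integer, distinguish $\Opt_\mu\ge c'$ from $\Frac_\mu\le s'$. The assertion is void when $c'\le s'$.
\end{definition}

The bound on $\Frac_\mu$ replaces the robust soundness condition of~\cite{GL23}, which implies it up to a negligible error (Appendix~\ref{app:weights}). Our main result is the following.

\begin{theorem}\label{thm:main}
Assume the SSEH. Let $\eps\in(0,1/2]$, and put
\[
K=\big(2r(100r/\eps)^{48}\big)^r,\qquad \ell=r+2\big\lceil(100r/\eps)^{16}\mu^{-4r-12}\big\rceil .
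\]
If the $\ell$-round Lasserre relaxation has a $(c,s)$-gap, then the pair
\[
\big((1-\eps)(c-Ks),\ (1+\eps)s\big)
\]
is hard.
\end{theorem}

The constant $K$ does not depend on $\mu$. So once $c/s$ is large in terms of $r$, both $c$ and $s$ are preserved up to a factor close to $1$. Let $\Gamma_\psi(\mu)$ be the limit, as $\ell\to\infty$, of the supremum of $c/s$ over all $\ell$-round Lasserre gaps.

\begin{corollary}\label{cor:ratio}
Write $\Gamma=\Gamma_\psi(\mu)$. On equally weighted variables, the value $\Opt_\mu$ can be approximated in polynomial time within any factor above $\Gamma$. Under the SSEH, it is NP-hard to approximate within any factor below $(1-4r\Gamma^{-1/(Cr)})\,\Gamma$, where $C$ is an absolute constant.
\end{corollary}

Thus the Lasserre hierarchy is optimal \emph{including the leading constant} for every predicate with $\Gamma_\psi(\mu)\to\infty$ as $\mu\to0$. For fixed $r$ and $\mu\to0$, the theorem of~\cite{GL23} has content only when $\Gamma=\Omega_r(\log^2(1/\mu))$, and throughout that range our loss is $1+o(1)$.

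The next theorem applies to gaps of every size and to weaker relaxations.

\begin{theorem}\label{thm:sdp}
Assume the SSEH, and let $\eps\in(0,1/2]$.
\begin{itemize}
\item[(a)] If the SDP has a $(c,s)$-gap, then $\Big(\dfrac{\eps^2c}{1500\,r^3},\ (1+\eps)s\Big)$ is hard.
\item[(b)] If the LP has a $(c,s)$-gap, then $\Big(\dfrac{\eps c}{600\,r^3\ln(10r/(\eps\mu))},\ (1+\eps)s\Big)$ is hard.
\end{itemize}
\end{theorem}

By (a), the degree-two SDP is within a factor $O(r^3)$ of optimal for every predicate and every bias.

\begin{remark}[The form of the cardinality constraint]
The relaxation displayed in~\cite{GL23} imposes the cardinality constraint only in expectation, while the conditioning step there uses the form in Figure~\ref{fig:relax}. Part (b) improves their theorem under the weaker reading too. Under that reading one logarithm is necessary. Indeed, for {\sc Densest-$k$-Subgraph} on a complete graph, mixing the two constant assignments gives a $(\mu,\mu^2)$-gap, whereas the problem can be approximated within a factor $O(1/(\mu\log(1/\mu)))$~\cite{GL22}.
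\end{remark}

The ideal statement is that $(c-\eps,s+\eps)$ is hard for \emph{every} Lasserre gap of high enough level. We do not prove this. In particular, our theorems say nothing new about {\sc Max-Bisection}. We do show that the ideal statement cannot be proved by a \emph{local} reduction. In such a reduction, each variable reports a fixed function of which vertices in a tuple lie in the hidden non-expanding set (Definition~\ref{def:local}).

\begin{theorem}\label{thm:barrier}
There is an absolute constant $C$ such that the following holds. Let $r=2^m-1$ be large, let $\psi$ be the Hadamard predicate of arity $r$, and put $\mu=1/2$ and $s_0=(r+1)2^{-r}$.
\begin{itemize}
\item[(a)] For every $\ell\ge r$ and $\xi>0$, the $\ell$-round Lasserre relaxation has a $(1-\xi,s_0+\xi)$-gap.
\item[(b)] Let $\delta\le\eta^3$. Every local reduction from $\mathrm{SSE}(\eta,\delta)$ with completeness at least $C/r$ maps some NO instance to an instance with $\Frac_{1/2}\ge e^{r^{1/3}/2}s_0$.
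\end{itemize}
\end{theorem}

Every instance of this predicate has $\Frac_{1/2}\ge s_0$, so local reductions lose a factor $\Omega(r)$ here. For such reductions, the loss in Theorem~\ref{thm:sdp} must therefore be polynomial in $r$, and the constant $K$ in Theorem~\ref{thm:main} must be at least exponential in $r$.

\subsection{Related Work}

{\bf Integrality Gaps and Hardness}. To our knowledge, \cite{GL23} is the strongest earlier lifting theorem under a cardinality constraint. Without such a constraint, Khot and Saket~\cite{KS15} lifted LP gaps to Unique Games hardness with loss $O(r^3\log q)$ over an alphabet of size $q$. Theorem~\ref{thm:sdp}(b) is an analogue of their result. A proof of the Unique Games Conjecture has recently been announced~\cite{Ope26}. That conjecture is not known to imply the SSEH, and we do not use it.

{\bf Reductions from Small-Set Expansion}. Raghavendra and Steurer~\cite{RS10} introduced the SSEH and the use of tuples that meet the hidden set about once. Raghavendra, Steurer and Tulsiani~\cite{RST12} showed that hiding most of a tuple forces local biases to concentrate. Our reduction is built on these two ideas. The idea of making the queries share only a small part of their information is taken from~\cite{GL22,GL23}.

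{\bf Globally Constrained CSPs}. Conditioning to reduce correlation is due to~\cite{BRS11,RT12}. It underlies the results on two-variable predicates in~\cite{ABG16,AS19}. Ghoshal and Lee~\cite{GL22} determined the approximability of {\sc Densest-$k$-SubHypergraph} up to a factor depending on $r$. Brakensiek, Huang, Potechin and Zwick~\cite{BHPZ25} gave a dictatorship test suggesting that {\sc Max-Bisection} is harder than {\sc Max-Cut}. Algebraic constructions such as Khot's quasi-random PCP~\cite{Kho06} are not local, and Theorem~\ref{thm:barrier} does not apply to them.

\section{Overview and Techniques}

{\bf Where the logarithm comes from}. In~\cite{GL23}, each vertex of a tuple carries a bit drawn from the SDP solution and an independent flag that says whether the vertex is hidden. Completeness needs the flags of different queries to be correlated. A cheating assignment can read this shared randomness and use it to vary its local bias. To keep a bias as small as $\mu$ stable, the correlation has to be $O(1/\log(1/\mu))$.

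{\bf Using the SDP bit as the flag}. We show a vertex to the query for variable $i$ exactly when the local sample has $X_i=1$. A query is then just a multiset of vertices, and its intended answer is whether it meets the hidden set $S$. The sampled points that fall in $S$ form a Poisson process, which gives the completeness. In a NO instance no point is influential, so only the Gaussian limit of this process is available. Theorem~\ref{thm:comp} makes both statements precise with no loss.

{\bf Large gaps}. The Gaussians for $i$ and $j$ now have correlation about
\[
\frac{\ip{v_i}{v_j}}{\sqrt{p_ip_j}}=\sqrt{p_ip_j}+\frac{\Cov(X_i,X_j)}{\sqrt{p_ip_j}} .
\]
Conditioning makes the second term small on average. When the biases are small, Gaussian interpolation removes the first term at a \emph{multiplicative} cost close to $1$. It remains to handle variables of large bias. Accepting strings whose ones all lie on variables of non-negligible bias contribute at most $Ks$, because independent rounding already produces them with constant probability. We give up these strings. The remaining ones are rare, so a variable of large bias needs to see only a few shared points.

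{\bf Arbitrary gaps}. Here each variable gets a default bit, and it sees a point when the sample disagrees with that default. The constraints~\eqref{eq:card} imply that the square root of the rounded weight is a Lipschitz function of the Gaussians, on the scale $\sqrt\mu$. This gives concentration relative to $\mu$ without any conditioning.

\section{Notation and Preliminaries}

A correlation matrix is a positive semidefinite matrix with unit diagonal. For an $r\times r$ correlation matrix $\Sigma$, we write $\E_\Sigma$ for expectation over $g_1,\dots,g_r\in\R^d$ whose $d$ coordinate tuples are independent $N(0,\Sigma)$ vectors. The letter $\zeta$ denotes an independent standard Gaussian vector.

\subsection{Correcting the Weight}

\begin{lemma}\label{lem:rescale}
An assignment of weight $W$ can be changed into one of weight $\mu$ while dividing its value by at most $(1+|W-\mu|/\mu)^r$.
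\end{lemma}

\begin{proof}
If $W\ge\mu$, replace each entry $x$ by $\mu x/W$. Otherwise replace it by $1-(1-x)\frac{1-\mu}{1-W}$. The new weight is $\mu$. Since $\mu\le1/2$, each of $x$ and $1-x$ is divided by at most $1+|W-\mu|/\mu$. Finally, $\psi$ is a sum of products of $r$ such factors.
\end{proof}

The proof applies one affine map to all entries, so it also covers the rules and strategies of Section~\ref{sec:red}.

\subsection{Influences and the Invariance Principle}

For $f$ on a biased cube $\{0,1\}^R$, let $\Inf_j(f)=\E\Var_{z_j}f$. This is a convex function of $f$. The operator $T_{1-\kappa}$ resamples each coordinate with probability $\kappa$. If $f$ takes values in $[0,1]$, then $\sum_j\Inf_j(T_{1-\kappa}f)\le1/\kappa$; see~\cite{OD14}.

Any function $h$ on the cube is a multilinear polynomial in the standardized coordinates. Let $\tilde h:\R^R\to[0,1]$ be this polynomial, truncated to $[0,1]$. We use the following case of the invariance principle~\cite{MOO10}, in the vector-valued form of~\cite[Theorem 3.6]{IM12}.

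\begin{theorem}\label{thm:inv}
Let $\mathcal D$ be a distribution on $\{0,1\}^r$ with nonconstant coordinates and correlation matrix $\Sigma$, and let $\kappa\in(0,1)$. There is $\tau>0$ such that the following holds for every $R$. Let $(z^1,\dots,z^r)\sim\mathcal D^{\otimes R}$, and let $h_k=T_{1-\kappa}f_k$ with $f_k:\{0,1\}^R\to[0,1]$. If all influences of all $h_k$ are at most $\tau$, then $|\E h_k(z^k)-\E\tilde h_k(\zeta)|\le\kappa$ for every $k$, and
\[
\Big|\E\psi\big(h_1(z^1),\dots,h_r(z^r)\big)-\E_\Sigma\psi\big(\tilde h_1(g_1),\dots,\tilde h_r(g_r)\big)\Big|\le\kappa .
\]
\end{theorem}

\subsection{Gaussian Estimates}

We use two standard facts~\cite{OD14,BLM13}. First, $[0,1]$-valued functions of two $\rho$-correlated Gaussian vectors have covariance at most $|\rho|$. Second, an $L$-Lipschitz function $Y$ of a standard Gaussian vector satisfies
\begin{equation}\label{eq:conc}
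\Var Y\le L^2,\qquad \E e^{aY}\le e^{a\E Y+a^2L^2/2}\quad(a\in\R).
\end{equation}
The next two lemmas are forms of the level-one inequality and of Slepian's interpolation~\cite{Sle62}.

\begin{lemma}\label{lem:grad}
Let $f:\R^d\to[0,1]$, $a>0$ and $F(g)=\E f(g+\sqrt a\,\zeta)$. Then
\[
\|\nabla F\|^2\le F/a\qquad\text{and}\qquad\|\nabla F\|^2\le(2/a)F^2\ln(1/F).
\]
\end{lemma}

\begin{proof}
We may assume $F>0$. The derivative in a unit direction $y$ is $M/\sqrt a$, where $M=\E[f(g+\sqrt a\zeta)\ip y\zeta]$. Cauchy--Schwarz gives $M^2\le F$. Jensen's inequality for the probability density $f/F$ gives $e^{bM/F}\le e^{b^2/2}/F$ for all real $b$. Take $b=M/F$.
\end{proof}

\begin{lemma}\label{lem:interp}
Let $f_k:\R^d\to[b_k,1-b_k]$ with $b_k>0$, for $k\in[r]$. For $a\in(0,1)$ put $F_k(g)=\E f_k(\sqrt{1-a}\,g+\sqrt a\,\zeta)$ and $L_k^2=(2/a)\ln(1/b_k)$. For any correlation matrices $\Sigma,\Sigma'$,
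\[
\E_\Sigma\psi\big((F_k(g_k))_k\big)\le\exp\Big(\sum_{k<l}|\Sigma_{kl}-\Sigma'_{kl}|L_kL_l\Big)\E_{\Sigma'}\psi\big((F_k(g_k))_k\big).
\]
\end{lemma}

\begin{proof}
It suffices to treat one product $\prod_kh_k(g_k)$ with $h_k\in\{F_k,1-F_k\}$. Lemma~\ref{lem:grad} gives $\|\nabla h_k\|\le L_kh_k$. Let $J(u)$ be the expectation of the product under $\Sigma'+u(\Sigma-\Sigma')$. The two matrices have the same diagonal, so Gaussian integration by parts gives
\[
J'(u)=\sum_{k<l}(\Sigma_{kl}-\Sigma'_{kl})\E\Big[\ip{\nabla h_k}{\nabla h_l}\prod_{j\ne k,l}h_j\Big]\le J(u)\sum_{k<l}|\Sigma_{kl}-\Sigma'_{kl}|L_kL_l .
\]
Integrate $J'/J$ over $[0,1]$.
\end{proof}

\subsection{Small-Set Expansion Hypothesis}

We identify a regular, possibly weighted, graph $G$ on $n$ vertices $V$ with its random walk operator. Inner products on $V$ use the uniform probability measure. The expansion $\phi_G(S)$ is the probability that one step from a random vertex of $S$ leaves $S$. The problem $\mathrm{SSE}(\eta,\delta)$, where $\delta n\ge2$ is an integer, is to distinguish two cases.
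\begin{itemize}
\item {\bf YES}: some $S$ with $|S|=\delta n$ has $\phi_G(S)\le\eta$.
\item {\bf NO}: every $S$ with $|S|=\delta n$ has $\phi_G(S)\ge1-\eta$.
\end{itemize}
The SSEH~\cite{RS10} states that for every $\eta>0$ there is $\delta>0$ for which $\mathrm{SSE}(\eta,\delta)$ is NP-hard.

\section{The Reduction}\label{sec:red}

\subsection{Poisson Tests}

\begin{definition}
A \emph{Poisson test} $\cT$ has a finite set $U$ of types, with weights $\omega_u\ge0$ summing to $1$ and intensities $\lambda_u>0$. It also has a finitely supported distribution over queries $Q=(u_1,\dots,u_r;\nu)$. Here $\nu$ is a nonnegative measure on the nonempty subsets of $[r]$, and $\sum_{P\ni k}\nu(P)=\lambda_{u_k}$ for every $k$.
\end{definition}

{\bf The Poisson value}. Given $Q$, draw independent Poisson variables $N_P$ with means $\nu(P)$. Let $H_k\in\{0,1\}$ indicate that $N_P>0$ for some $P\ni k$. A \emph{rule} is a family of maps $y_u:\{0,1\}\to[0,1]$. Its weight and value are
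\[
\sum_u\omega_u\big(e^{-\lambda_u}y_u(0)+(1-e^{-\lambda_u})y_u(1)\big)\qquad\text{and}\qquad\E_Q\E\psi\big(y_{u_1}(H_1),\dots,y_{u_r}(H_r)\big).
\]
Let $\Pois(\cT)$ be the largest value of a rule of weight $\mu$.

{\bf The Gaussian value}. The counts $\sum_{P\ni k}N_P$ have correlation matrix
\[
\Sigma^Q_{kl}=\frac{1}{\sqrt{\lambda_{u_k}\lambda_{u_l}}}\sum_{P\ni k,l}\nu(P).
\]
A \emph{strategy} is a family of measurable maps $f_u:\R^d\to[0,1]$, for any $d$. Its weight is $\sum_u\omega_u\E f_u(\zeta)$, and its value is $\E_Q\E_{\Sigma^Q}\psi(f_{u_1}(g_1),\dots,f_{u_r}(g_r))$. Let $\Gauss(\cT)$ be the supremum of the values of strategies of weight $\mu$.

\begin{theorem}[Composition]\label{thm:comp}
Assume the SSEH. For every Poisson test $\cT$ and every $\xi>0$, the pair $(\Pois(\cT)-\xi,\ \Gauss(\cT)+\xi)$ is hard.
\end{theorem}

\subsection{Test Distribution}

Until the end of Section~\ref{sec:sound}, implied constants may depend on $\cT$, $r$ and $\mu$. We choose $\kappa,\beta,\tau,\eta$ in this order, each small enough in terms of $\cT,r,\mu,\xi$ and the earlier ones. In particular $\beta\le\kappa^2/3$ and $\beta r\max_u\lambda_u\le1/2$. The SSEH then supplies $\delta$, and we set $R=\lceil1/(\beta\delta)\rceil$.

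Let $G_\kappa$ be the walk that restarts at a uniform vertex with probability $\kappa$ and otherwise takes a step of $G$. For $B\in V^R$ and $z\in\{0,1\}^R$, write $B|z$ for the multiset $\{B_j:z_j=1\}$. Figure~\ref{fig:red} describes the instance $\cH$.

\begin{figure}[ht!]
\begin{mdframed}
{\bf Variables.} These are the pairs $(u,M)$, where $u\in U$ and $M$ is a multiset of at most $R$ vertices. Their weights are given by the law of $(u,B|z)$, where $u\sim\omega$, $B\in V^R$ is uniform, and the $z_j$ are independent bits of mean $\beta\lambda_u$.

{\bf Constraints.}
\begin{enumerate}
\item Draw a query $Q=(u_1,\dots,u_r;\nu)$ and a uniform $A\in V^R$.
\item For each $j\in[R]$ independently, draw $P_j\subseteq[r]$. It equals each nonempty $P$ with probability $\beta\nu(P)$, and is empty otherwise. Put $z^k_j=\mathbf 1[k\in P_j]$.
\item For each $k\in[r]$ independently, draw $B^k\sim G_\kappa^{\otimes R}(A)$. Obtain $\hat z^k$ from $z^k$ by resampling each bit, with probability $\kappa$, as a bit of mean $\beta\lambda_{u_k}$.
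\item Output the constraint $\big((u_k,B^k|\hat z^k)\big)_{k\in[r]}$.
\end{enumerate}
\end{mdframed}
\caption{From a graph $G$ to the instance $\cH$}\label{fig:red}
\end{figure}

The instance has polynomial size. A constraint may repeat a variable, in which case $\Val$ is still defined by the same multilinear formula. Appendix~\ref{app:weights} removes repetitions and variable weights. So it suffices to show that $\Frac_\mu(\cH)\ge\Pois(\cT)-O(\kappa)$ in the YES case, and that $\Frac_\mu(\cH)\le\Gauss(\cT)+O(\kappa)$ in the NO case.

\section{Completeness}

Let $|S|=\delta n$ and $\phi_G(S)\le\eta$, and let $y$ be an optimal rule. Define
\[
x(u,M)=y_u(\mathbf 1[M\cap S\ne\emptyset]).
\]
A random multiset of type $u$ misses $S$ with probability $(1-\beta\delta\lambda_u)^R=e^{-\lambda_u}+O(\beta)$. So $x$ has weight $\mu+O(\beta)$.

Fix a query. For each $k$ and $j$, the events $\{B^k_j\in S,\ \hat z^k_j=1\}$ and $\{A_j\in S,\ z^k_j=1\}$ differ with probability $O(\beta\delta(\eta+\kappa))$. By a union bound, all $rR$ pairs agree except with probability $O(\eta+\kappa)$.

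The counts $|\{j:A_j\in S,\ P_j=P\}|$, for nonempty $P$, are multinomial with $R$ trials and cell probabilities $\beta\delta\nu(P)$. Since $R\beta\delta=1+O(\beta)$ and $R(\beta\delta)^2=O(\beta)$, their law is within total variation distance $O(\beta)$ of the law of $(N_P)_P$. Hence $\Val(x)\ge\Pois(\cT)-O(\kappa)$. Lemma~\ref{lem:rescale} corrects the weight at a further cost of $O(\beta)$.

\section{Soundness}\label{sec:sound}

\subsection{First Steps}

Let $G$ be a NO instance, and let $x$ be a $[0,1]$-valued assignment of weight $\mu$. On the cube of bias $\beta\lambda_u$, define
\[
f_{u,B}(z)=x(u,B|z),\qquad h_{u,A}=\E_{B\sim G_\kappa^{\otimes R}(A)}T_{1-\kappa}f_{u,B}.
\]
Step 3 acts independently on the $r$ positions and $\psi$ is multilinear, so
\begin{equation}\label{eq:arith}
\Val(x)=\E_A\E_Q\E_z\psi\big(h_{u_1,A}(z^1),\dots,h_{u_r,A}(z^r)\big).
\end{equation}
We need versions of the mixing and decoding lemmas of~\cite{RST12}. They are proved in Sections~\ref{sec:mix} and~\ref{sec:dec}.

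\begin{lemma}\label{lem:mix}
For every type $u$, we have $\Var_A\big(\E_zh_{u,A}(z)\big)\le\beta\lambda_u$.
\end{lemma}

\begin{lemma}\label{lem:dec}
For every type $u$, we have $\E_A\sum_j\Inf_j(h_{u,A})^2\le2\eta/\beta$.
\end{lemma}

\subsection{Finishing the Soundness Analysis}

Call $A$ \emph{good} if every $h_{u,A}$ has all influences at most $\tau$, and $|\sum_u\omega_u\E h_{u,A}-\mu|\le\kappa$. The last sum has mean $\mu$ over $A$. By the two lemmas, $A$ fails to be good with probability $O(\eta/(\beta\tau^2)+\beta/\kappa^2)$, which is at most $\kappa$.

Fix a good $A$ and consider the strategy $(\tilde h_{u,A})_u$. By Theorem~\ref{thm:inv}, its weight is within $2\kappa$ of $\mu$. By the same theorem, for each $Q$ the innermost expectation in~\eqref{eq:arith} is within $\kappa$ of $\E_{\Sigma'}\psi((\tilde h_{u_k,A}(g_k))_k)$. Here $\Sigma'$ is the correlation matrix of $(z^1_j,\dots,z^r_j)$.

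The matrix $\Sigma'$ depends only on $Q$ and $\beta$, and it tends to $\Sigma^Q$ as $\beta\to0$. Couple the Gaussians $g'$ and $g$ for these matrices by applying the two square roots to the same standard Gaussians. For small $\beta$, each $g_k'$ has coordinatewise correlation at least $1-\kappa^3$ with $g_k$. For $h=h_{u_k,A}$, the Fourier expansion gives
\[
\E\big(\tilde h(g_k)-\tilde h(g_k')\big)^2\le2\sum_{J\subseteq[R]}\big(1-(1-\kappa^3)^{|J|}\big)\hat h(J)^2\le2\kappa^3\sum_j\Inf_j(h)\le2\kappa^2 .
\]
Since $\psi$ is $1$-Lipschitz in each argument, replacing $\Sigma'$ by $\Sigma^Q$ changes the value by $O(\kappa)$.

By Lemma~\ref{lem:rescale}, each good $A$ therefore has value at most $\Gauss(\cT)+O(\kappa)$ in~\eqref{eq:arith}. Thus $\Val(x)\le\Gauss(\cT)+O(\kappa)$, which proves Theorem~\ref{thm:comp}. \qed

\subsection{Proof of Lemma~\ref{lem:mix}}\label{sec:mix}

Put $b=\beta\lambda_u$. Averaging over the walk cannot increase variance, so it suffices to bound $\Var_B(\E_zf_{u,B}(z))$. Let $Y_j=B_j$ if $z_j=1$, and $Y_j=\bot$ otherwise. Then $f_{u,B}(z)$ is a $[0,1]$-valued function of $Y$.

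For a function $\varphi$ of one coordinate, $\E[\varphi(Y_j)\mid B_j]=b\varphi(B_j)+(1-b)\varphi(\bot)$. Its variance is at most $b^2\E\varphi(B_j)^2\le b\E\varphi(Y_j)^2$. So this conditional expectation operator fixes constants, preserves mean zero, and has norm at most $\sqrt b$ on mean-zero functions. Its $R$-th tensor power has the same norm bound on mean-zero functions. \qed

\subsection{Proof of Lemma~\ref{lem:dec}}\label{sec:dec}

We first show that if $\varphi,\varphi':V\to[0,1]$ have means at most $\delta/3$, then
\begin{equation}\label{eq:bil}
\ip{\varphi}{G_\kappa\varphi'}\le\eta\delta .
\end{equation}
Since $\delta n/3\le\lfloor\delta n/2\rfloor$, the nonnegative bilinear form $\ip\varphi{G\varphi'}$ is at most its value at the indicators of some two sets of size $\lfloor\delta n/2\rfloor$. These lie in one set of size $\delta n$, so $\ip\varphi{G\varphi'}\le\eta\delta$. Taking both functions equal to $\delta/3$ gives $\delta^2/9\le\eta\delta$, which bounds the restart term. This proves~\eqref{eq:bil}.

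Write $A=(A',a)$ with $A'\in V^{R-1}$, and define
\[
\varphi_{A'}(b)=\E_{B'\sim G_\kappa^{\otimes(R-1)}(A')}\Inf_R\big(T_{1-\kappa}f_{u,(B',b)}\big)\in[0,1].
\]
By convexity, $\Inf_R(h_{u,A})\le(G_\kappa\varphi_{A'})(a)$.

To bound the mean of $\varphi_{A'}$, take $b$ uniform. Condition on the set $J\subseteq[R-1]$ of coordinates where the walk restarted, and on the other entries of $B'$. The entries of $B=(B',b)$ in $J\cup\{R\}$ are then independent and uniform. Permuting the entries of $B$ permutes the influences of $T_{1-\kappa}f_{u,B}$. So these $|J|+1$ coordinates have equal expected influences, whose sum is at most $1/\kappa$. Hence, for every $A'$,
\[
\E_b\varphi_{A'}(b)\le\frac1\kappa\E\frac1{|J|+1}\le\frac1{\kappa^2R}\le\frac\delta3 .
\]
Applying~\eqref{eq:bil} to $\varphi_{A'}$ and $G_\kappa\varphi_{A'}$ gives $\E_a\Inf_R(h_{u,A})^2\le\|G_\kappa\varphi_{A'}\|^2\le\eta\delta$. The same bound holds for every coordinate, and $R\eta\delta\le2\eta/\beta$. \qed

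\section{Proof of Theorem~\ref{thm:main}}

Set
\[
t=\frac{\eps}{100r},\qquad\sigma=t^{16},\qquad\sigma'=\frac{\sigma^3}r,\qquad\gamma=t^4\mu^{r+3}.
\]
Then $K=(2/\sigma')^r$ and $\ell=r+2\lceil\gamma^{-4}\rceil$. We may assume $c-Ks>s$, since otherwise the theorem is void. As $s\ge\mu^r$, this gives $K\mu^r<1$ and hence $\mu<\sigma'$. It also gives $\gamma\le t(c-Ks)$.

\subsection{Small Average Covariance via Pre-processing}

\begin{lemma}[\cite{RT12}]\label{lem:cond}
The gap instance has an SDP solution of value at least $c-\gamma$ with
\[
\sum_{i,j}w_iw_j|\ip{v_i}{v_j}-p_ip_j|\le\gamma .
\]
\end{lemma}

\begin{proof}
Let $L=\lceil\gamma^{-4}\rceil$, and draw $i,j_1,\dots,j_L$ independently from $w$. By the chain rule for mutual information, some $k<L$ has $\E I(X_i;X_{j_{k+1}}\mid X_{j_1},\dots,X_{j_k})\le1/L$. Sample $X_{j_1},\dots,X_{j_k}$ and condition the Lasserre solution on them. The result is an SDP solution. Let $c'$ be its value and $D$ its average absolute covariance. Then $\E c'\ge c$, and Pinsker's inequality gives $\E D\le\gamma^2$. So some outcome has $c'-D/\gamma\ge c-\gamma\ge0$. For this outcome $c'\ge c-\gamma$ and $D\le\gamma c'\le\gamma$.
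\end{proof}

We use this solution for the rest of the section.

\subsection{The Test}

Call a variable \emph{light} if $p_i\le\sigma$, and \emph{heavy} otherwise. The types are the variables, with
\[
\omega_i=w_i,\qquad\lambda_i=(1-t)\min(p_i,\sigma)+t\mu .
\]
Thus $t\mu\le\lambda_i\le\sigma$ and $\sum_iw_i\lambda_i\le\mu$. Heavy variables have $\lambda_i\ge\sigma/2$.

Fix $e=(i_1,\dots,i_r)$. Call $\alpha\in\{0,1\}^r$ \emph{rare} if $\alpha_k=1$ for some $k$ with $p_{i_k}\le\sigma'$. Rare strings have total probability at most $r\sigma'=\sigma^3$ under $\theta_e$. Define
\[
P(\alpha)=\begin{cases}\{k:\alpha_k=1\}&\text{if $\alpha$ is rare},\\ \{k:\alpha_k=1\text{ and $i_k$ is light}\}&\text{otherwise}.\end{cases}
\]
The query for a random constraint $e$ has types $i_1,\dots,i_r$. To define $\nu$, add mass $(1-t)^2\theta_e(\alpha)$ to $P(\alpha)$ for each $\alpha$ with $P(\alpha)\ne\emptyset$. A light position now has marginal $(1-t)^2p_{i_k}$, and a heavy one has marginal at most $(1-t)^2\sigma^3$. Both are at most $(1-t)\lambda_{i_k}$. Add mass to each singleton $\{k\}$ to bring its marginal up to $\lambda_{i_k}$. This added mass is at least $t\lambda_{i_k}$.

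Both parts of the analysis use the assignment
\[
x_i^\circ=\frac{p_i+\mu}2\in\Big[\frac{\lambda_i}2,\frac34\Big],
\]
which has weight $\mu$.

\subsection{The Poisson Value}

If some accepting string is not rare for $e$, then $x^\circ$ has value at least $(\sigma'/2)^r=1/K$ on $e$. Since $\Val(x^\circ)\le s$, such constraints have total weight at most $Ks$. So rare accepting strings contribute at least $c-\gamma-Ks$ to the SDP value.

Use the rule $y_i(1)=1$ and $y_i(0)=a$. Its weight is at most $\sum_iw_i\lambda_i\le\mu$ when $a=0$, and at least $\mu$ when $a=\mu$. Choose $a\in[0,\mu]$ so that the weight is $\mu$.

Let $\alpha$ be a rare accepting string. We have $H=\alpha$ if $N_{P(\alpha)}=1$ and all other $N_P$ vanish. Since $\nu$ has total mass at most $r\sigma$, this has probability at least $(1-t)^2\theta_e(\alpha)e^{-r\sigma}$. When $H=\alpha$, the rule earns at least $(1-\mu)^r$. Therefore
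\begin{equation}\label{eq:poisA}
\Pois(\cT)\ge(1-t)^2e^{-r\sigma}(1-\mu)^r(c-\gamma-Ks)\ge(1-4t)(c-Ks).
\end{equation}

\subsection{The Gaussian Value}

Let $(f_i)$ be a strategy of weight $\mu$. We bound its value in three steps.

{\bf Step 1: smoothing}. Replace $f_i$ by $(1-t)f_i+tx_i^\circ$. The weight remains $\mu$, and the value is multiplied by at least $(1-t)^r$. Now both $f_i$ and $1-f_i$ are at least $t\lambda_i/4$.

For the query of $e$, let $\Sigma^\circ$ be the correlation matrix of the Poisson counts after mass $t\lambda_{i_k}$ is removed from each singleton $\{k\}$. Then $\Sigma^Q=(1-t)\Sigma^\circ+tI$. So the new value equals
\[
\E_e\E_{\Sigma^\circ}\psi\big((F_{i_k}(g_k))_k\big),\qquad\text{where }F_i(g)=\E f_i(\sqrt{1-t}\,g+\sqrt t\,\zeta).
\]

{\bf Step 2: changing the correlations}. Put $\bar v_i=\sqrt{(1-t)/\lambda_i}\,(v_i-p_iv_\emptyset)$ for light $i$, and $\bar v_i=0$ for heavy $i$. These vectors have norm at most $1$. Let $\Sigma'$ be the correlation matrix with off-diagonal entries $\ip{\bar v_{i_k}}{\bar v_{i_l}}$. For $k\ne l$, $i=i_k$ and $j=i_l$, we claim that
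\begin{equation}\label{eq:diff}
|\Sigma^\circ_{kl}-\Sigma'_{kl}|\le2(\lambda_i\lambda_j)^{1/4}.
\end{equation}
If both variables are light, then $\Sigma^\circ_{kl}=(1-t)\ip{v_i}{v_j}/\sqrt{\lambda_i\lambda_j}$. The difference is then $(1-t)p_ip_j/\sqrt{\lambda_i\lambda_j}\le2\sqrt{\lambda_i\lambda_j}$. If $i$ is heavy, then $\Sigma'_{kl}=0$ and only rare strings contribute to $\Sigma^\circ_{kl}$. Using $\sigma\le2\lambda_i$,
\[
0\le\Sigma^\circ_{kl}\le\frac{\min(\sigma^3,\lambda_j)}{\sqrt{\lambda_i\lambda_j}}\le\frac{\sigma^{3/4}\lambda_j^{3/4}}{\sqrt{\lambda_i\lambda_j}}\le2(\lambda_i\lambda_j)^{1/4}.
\]
This proves~\eqref{eq:diff}.

Lemma~\ref{lem:interp} applies with $L_i^2=(2/t)\ln(4/(t\lambda_i))$. From $\ln x\le4x^{1/4}$, $\lambda_i\le t^{16}$ and $t\le1/400$ we get
\[
\lambda_i^{1/2}L_i^2\le12\,t^{-5/4}\lambda_i^{1/4}\le t^2 .
\]
By~\eqref{eq:diff}, the exponent in that lemma is at most $r^2t^2\le rt$. So replacing $\Sigma^\circ$ by $\Sigma'$ divides the value by at most $e^{rt}$.

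{\bf Step 3: rounding}. Let $\bZ$ be a matrix with $d$ rows and independent standard Gaussian entries. Define a random assignment of the gap instance by
\[
x_i=\E_\zeta F_i\Big(\bZ\bar v_i+\sqrt{1-\|\bar v_i\|^2}\,\zeta\Big).
\]
The variables in a constraint are distinct, so $\E_e\E_{\Sigma'}\psi((F_{i_k}(g_k))_k)=\E_\bZ\Val(x)$.

The weight $W$ of $x$ has mean $\mu$. Using independent copies of $\zeta$, we have $\Cov(x_i,x_j)\le|\ip{\bar v_i}{\bar v_j}|$ for all $i,j$, including $i=j$. Lemma~\ref{lem:cond} and $\lambda_i\ge t\mu$ then give $\Var W\le\gamma/(t\mu)$. By Chebyshev's inequality,
\[
\Pr[|W-\mu|>t\mu]\le\frac{\gamma}{(t\mu)^3}=t\mu^r\le ts .
\]
Outside this event, Lemma~\ref{lem:rescale} gives $\Val(x)\le(1+t)^rs$. Combining the three steps,
\begin{equation}\label{eq:gaussA}
\Gauss(\cT)\le(1-t)^{-r}e^{rt}\big((1+t)^r+t\big)s\le e^{5rt}s<(1+\eps)s .
\end{equation}
Theorem~\ref{thm:main} follows from \eqref{eq:poisA}, \eqref{eq:gaussA} and Theorem~\ref{thm:comp}. \qed

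\subsection{Proof of Corollary~\ref{cor:ratio}}

Fix $\xi>0$. For a large constant $\ell$, the $\ell$-round Lasserre value lies between $\Opt_\mu$ and $(\Gamma+\xi)\Frac_\mu$. On $N$ equally weighted variables, $\Frac_\mu\le(1+o_N(1))\Opt_\mu$ by Appendix~\ref{app:weights}. Solving the relaxation, or using exhaustive search when $N$ is bounded, gives the algorithm.

For the hardness, choose $C$ so that $K/\eps\le(r/\eps)^{Cr}$ for all $r\ge2$ and $\eps\le1/2$. Put $\eps=r\Gamma^{-1/(Cr)}$. We may assume $\eps<1/4$, and then $K\le\eps\Gamma$. Every level has a gap with $c/s\ge(1-\eps)\Gamma$. Theorem~\ref{thm:main} gives a hard pair of ratio at least $(1-\eps)(1-2\eps)\Gamma/(1+\eps)\ge(1-4\eps)\Gamma$. \qed

\section{Proof of Theorem~\ref{thm:sdp}}

\subsection{The Test and its Poisson Value}

The test uses only an LP solution and a parameter $\rho\in(0,1/2]$. Its types are the pairs $(i,b)$, where $b\in\{0,1\}$ is a default bit. Put
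\[
\omega_{(i,0)}=w_i(1-p_i),\quad\omega_{(i,1)}=w_ip_i,\qquad\lambda_{(i,0)}=\frac{p_i+\mu}{2r},\quad\lambda_{(i,1)}=\frac{1-p_i+\mu}{2r}.
\]
To draw a query, draw $e=(i_1,\dots,i_r)$ and independent bits $b_k$ of mean $p_{i_k}$, and set $u_k=(i_k,b_k)$. For each $\alpha\ne b$, put mass $\rho\,\theta_e(\alpha)/(2r)$ on $\{k:\alpha_k\ne b_k\}$. Position $k$ now has marginal at most $\rho\lambda_{u_k}$. Add singleton masses to reach $\lambda_{u_k}$. The total mass of $\nu$ is less than $1$.

Consider the rule $y_{(i,b)}(H)=b\oplus H$. The defaults have weight $\mu$. Flips from $0$ to $1$ add at most $\sum_iw_i\lambda_{(i,0)}=\mu/r$, and flips from $1$ to $0$ remove at most $\mu/r$.

The rule outputs $b$ if there are no Poisson points. It outputs $\alpha\ne b$ if the only point lies on $\{k:\alpha_k\ne b_k\}$. So every $\alpha$ is output with probability at least $e^{-1}\rho\,\theta_e(\alpha)/(2r)$. Correcting the weight by Lemma~\ref{lem:rescale} costs a factor of at most $(1+1/r)^r\le e$. As we may assume $c>0$,
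\begin{equation}\label{eq:poisB}
\Pois(\cT)\ge\frac{\rho c}{2e^2r}>\frac{\rho c}{15r}.
\end{equation}

\subsection{The Gaussian Value for SDP Gaps}

Take $\rho=\eps^2/(100r^2)$, and define
\[
\bar v_{(i,0)}=\frac{v_i}{\sqrt{p_i+\mu}},\qquad\bar v_{(i,1)}=\frac{v_\emptyset-v_i}{\sqrt{1-p_i+\mu}} .
\]
These vectors have norm at most $1$, and $\Sigma^Q_{kl}=\rho\ip{\bar v_{u_k}}{\bar v_{u_l}}$ for $k\ne l$.

\begin{claim}\label{cl:spec}
For every unit vector $y$, we have $\sum_u\omega_u\ip y{\bar v_u}^2\le2\mu$.
\end{claim}

\begin{proof}
The types $(i,1)$ have total weight $\mu$, so they contribute at most $\mu$. The others contribute at most $D=\sum_iw_i\ip y{v_i}^2/(p_i+\mu)$. Put $a_i=\ip y{v_i}/(p_i+\mu)$, so that $D=\ip y{\sum_iw_ia_iv_i}$. By~\eqref{eq:card} and $2a_ia_j\le a_i^2+a_j^2$,
\[
D^2\le\sum_{i,j}w_iw_ja_ia_j\ip{v_i}{v_j}\le\sum_iw_ia_i^2\sum_jw_j\ip{v_i}{v_j}=\mu\sum_iw_ia_i^2p_i\le\mu D .\qedhere
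\]
\end{proof}

Let $(f_u)$ be a strategy of weight $\mu$. For a standard Gaussian matrix $\bZ$, put
\[
F_u(\bZ)=\E_\zeta f_u\Big(\sqrt\rho\,\bZ\bar v_u+\sqrt{1-\rho\|\bar v_u\|^2}\,\zeta\Big),\qquad x_i=(1-p_i)F_{(i,0)}+p_iF_{(i,1)} .
\]
The default bits in a query are independent, so the strategy has value $\E_\bZ\Val(x)$. The weight of $x$ is $W=\sum_u\omega_uF_u$. It is positive and has mean $\mu$.

We now bound the derivative of $W$ along a matrix $M$ of Frobenius norm $1$. The first bound of Lemma~\ref{lem:grad}, with noise variance at least $1/2$, gives $|\partial_MF_u|\le\sqrt{2\rho F_u}\,\|M\bar v_u\|$. By Cauchy--Schwarz and Claim~\ref{cl:spec},
\[
|\partial_MW|\le\sqrt{2\rho W}\Big(\sum_u\omega_u\|M\bar v_u\|^2\Big)^{1/2}\le2\sqrt{\rho\mu W}.
\]
Hence $Y=\sqrt{W/\mu}$ is a $\sqrt\rho$-Lipschitz function of $\bZ$.

Since $\E Y^2=1$, the variance bound in~\eqref{eq:conc} gives $\E Y\ge1-\rho$. Thus $\E|Y-1|\le\sqrt{2-2\E Y}\le\sqrt{2\rho}$. Also $1+|Y^2-1|\le(1+|Y-1|)^2$, so Lemma~\ref{lem:rescale} gives $\Val(x)\le s\,e^{2r|Y-1|}$. Applying~\eqref{eq:conc} to $|Y-1|$,
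\[
\Gauss(\cT)\le s\exp\big(2r\sqrt{2\rho}+2r^2\rho\big)\le e^{0.3\eps}s<(1+\eps)s .
\]
With~\eqref{eq:poisB} and Theorem~\ref{thm:comp}, this proves part (a).

\subsection{The Gaussian Value for LP Gaps}

Take $t=\eps/(10r)$ and $\rho=\eps/(40r^2\ln(1/(t\mu)))$. Replace a strategy $(f_u)$ of weight $\mu$ by $((1-t)f_u+t\mu)$. This keeps the weight and multiplies the value by at least $(1-t)^r$. The new functions take values in $[t\mu,1-t\mu]$.

At least half of each marginal of $\nu$ is singleton mass. So $\Sigma^Q=\frac12\Sigma^\circ+\frac12I$, where $\Sigma^\circ$ is a correlation matrix with off-diagonal entries in $[0,2\rho]$. By Lemma~\ref{lem:interp} with $a=1/2$, replacing $\Sigma^\circ$ by $I$ costs a factor of at most $\exp(4r^2\rho\ln(1/(t\mu)))=e^{\eps/10}$.

With independent Gaussians, the value is that of the assignment $x_i=(1-p_i)\E f_{(i,0)}+p_i\E f_{(i,1)}$, which has weight $\mu$. So $\Gauss(\cT)\le(1-t)^{-r}e^{\eps/10}s<(1+\eps)s$. With~\eqref{eq:poisB} and Theorem~\ref{thm:comp}, this proves part (b). \qed

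\section{Proof of Theorem~\ref{thm:barrier}}

\begin{definition}[Local reduction]\label{def:local}
Fix $\delta$. A local reduction has finitely many types $u$, with weights $\omega_u$ summing to $1$, arities $d_u$, and functions $y_u:\{0,1\}^{d_u}\to[0,1]$. On a graph $G$, its variables are the pairs $(u,a)$ with $a\in V^{d_u}$, of weight $\omega_un^{-d_u}$. The variable $(u,a)$ \emph{stands for} the function
\[
S\mapsto y_u(\mathbf 1_S(a_1),\dots,\mathbf 1_S(a_{d_u})).
\]
Variables that stand for the same function may be merged.

A constraint comes from a \emph{template}, drawn from a fixed finitely supported distribution. A template consists of types $u_1,\dots,u_r$, a finite set $J$, and injections $\iota_k:[d_{u_k}]\to J$. One draws a uniform $A\in V^J$. Entry $j$ of the $k$-th tuple is then $A_{\iota_k(j)}$ or an independent random neighbor of it, as the template prescribes.

With independent bits $b_j$ of mean $\delta$, we require $\sum_u\omega_u\E y_u(b)=\mu$. The \emph{completeness} is $\E\psi(y_{u_1}(b\circ\iota_1),\dots,y_{u_r}(b\circ\iota_r))$, averaged over templates.
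\end{definition}

The completeness is the value of the intended assignment when no edge leaves $S$. Restarts, hidden coordinates and random permutations can all be written into the templates. So the definition covers Figure~\ref{fig:red}, and it covers the reduction of~\cite{GL23} once its tie-breaking is averaged. The SSEH gives no lower bound on $\delta$, so a reduction has to handle the range $\delta\le\eta^3$.

In this section we write the bits $1,0$ as signs $+1,-1$. Index the $r$ positions by the nonzero $k\in\mathbb F_2^m$. The \emph{Hadamard predicate} accepts the $r+1$ strings $\chi_a=((-1)^{a\cdot k})_k$, for $a\in\mathbb F_2^m$. They include the all-ones string, and a uniformly random one is pairwise uniform.

\subsection{The Lasserre Gap}

Take $\Delta n$ random constraints with random negations on $n$ variables, where $\Delta$ is a large constant. Since $\psi$ supports a pairwise uniform distribution, with high probability every fixed level of the unconstrained Lasserre hierarchy has value $1-o(1)$~\cite{KMOW17}.

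Now regard the $2n$ literals as separate, equally weighted variables. Each literal and its negation sum to $1$, so the solution satisfies the cardinality constraint at $\mu=1/2$ under every conditioning. By Hoeffding's inequality and a union bound over $4^n$ assignments, with high probability each Boolean assignment of weight $W$ has value at most $\psi(W,\dots,W)+\xi/2$. Independent rounding then gives $\Frac_{1/2}\le s_0+\xi$ for large $n$. This proves part (a).

\subsection{Completeness Forces Overlap}

Let $\varphi$ be a $[-1,1]$-valued function of independent bits. Reveal the bits in a uniformly random order. Let $\Delta_j\varphi$ be the change in the conditional expectation of $\varphi$ when bit $j$ is revealed, and put $q_\varphi(j)=\E(\Delta_j\varphi)^2$. These are the Shapley values of the variance~\cite{Owe14}. They sum to $\Var\varphi\le1$, and adding irrelevant bits does not change them.

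\begin{lemma}\label{lem:shap}
For such functions $\varphi_k$ of the same bits, put $\rho_{kl}=\sum_j\sqrt{q_{\varphi_k}(j)q_{\varphi_l}(j)}$. Then
\[
\Big|\E\prod_k\varphi_k-\prod_k\E\varphi_k\Big|\le\sum_{k<l}\rho_{kl}.
\]
\end{lemma}

\begin{proof}
Follow the product of the conditional expectations as the bits are revealed. When bit $j$ is revealed, the first-order term in the change has mean zero. The product is multilinear, and its mixed second derivatives are bounded by $1$ on the cube. So the Taylor remainder is at most $\sum_{k<l}|\Delta_j\varphi_k\,\Delta_j\varphi_l|$ in absolute value. Take expectations, apply Cauchy--Schwarz, and sum over $j$.
\end{proof}

Fix a template of completeness $c_*$. Put $\varphi_k=2y_{u_k}(b\circ\iota_k)-1$, $M_k=\E\varphi_k$ and $D=\sum_{k\ne l}\rho_{kl}$. We take $C=20000$.

\begin{claim}\label{cl:dich}
If $c_*\ge C/(2r)$, then either $|\ip M{\chi_a}|\ge2r^{2/3}$ for some $a$, or $D\ge256r$.
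\end{claim}

\begin{proof}
Given $b$, let $Y_k$ be independent signs with means $\varphi_k$. Let $Y_k'$ be independent signs with means $M_k$. Consider
\[
\Lambda(Y)=\sum_a\Big(\frac{\ip Y{\chi_a}}r\Big)^6=\frac{r+1}{r^6}\sum_{k_1+\dots+k_6=0}Y_{k_1}\cdots Y_{k_6}.
\]
It is nonnegative, and it is at least $1$ on accepting strings. So $\E\Lambda(Y)\ge c_*$.

Apply Lemma~\ref{lem:shap} to each monomial, after cancelling repeated signs in pairs. There are $15$ pairs of slots, and fixing two of the indices leaves at most $r^3$ solutions. Hence $\E\Lambda(Y)\le\E\Lambda(Y')+30D/r^2$.

Suppose the first alternative fails. Since $\sum_a\ip M{\chi_a}^2=(r+1)\|M\|^2\le2r^2$, we get $\sum_a(\ip M{\chi_a}/r)^6=O(r^{-4/3})$. Also $\E\ip{Y'-M}{\chi_a}^6=O(r^3)$ for each $a$. So $\E\Lambda(Y')=O(r^{-4/3})$, and $D\ge256r$ for large $r$.
\end{proof}

\subsection{The Cheating Assignments}

Divide $\R$ into $n$ intervals of equal Gaussian measure. Let $G$ be the graph on these intervals induced by a pair of $1/2$-correlated Gaussians. Hypercontractivity~\cite{OD14} gives $\ip{\mathbf 1_S}{G\mathbf 1_S}\le\delta^{4/3}\le\eta\delta$ whenever $|S|=\delta n$. So $G$ is a NO instance. Let $h(v)$ be the Gaussian median of the interval $v$.

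Suppose a variable stands for $(1+\varphi)/2$. View $\varphi$ as a function of a random set that contains each vertex independently with probability $\delta$. We define three assignments:
\[
x^\pm=\frac{1\pm r^{-1/3}\E\varphi}2,\qquad x^*=\Pr_\zeta\Big[\sum_v\sqrt{q_\varphi(v)}\,h(v)+\sqrt{1-\Var\varphi}\ \zeta\ge0\Big].
\]
They depend only on $\varphi$, so they respect any merging.

Let $n\to\infty$ with the reduction fixed. The entries within a tuple are distinct with probability $1-o(1)$, and the values of $h$ on a constraint converge jointly to Gaussians. The weights of all three assignments tend to $1/2$. We show that on each template with $c_*\ge C/(2r)$, one of them has limiting value at least $2^{-r}e^{r^{1/3}}$.

{\bf First case of Claim~\ref{cl:dich}}. Use $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$. For one of $x^+$ and $x^-$, the accepting string $\chi_a$ alone contributes at least
\[
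2^{-r}\exp\big(r^{-1/3}|\ip M{\chi_a}|-r^{1/3}\big)\ge2^{-r}e^{r^{1/3}} .
\]

{\bf Second case}. Under $x^*$, the all-ones string contributes $\pi=\Pr[g_k\ge0\text{ for all }k]$ in the limit. Here the $g_k$ are jointly Gaussian with mean $0$ and variance $1$. Entries derived from the same $A_j$ have correlation at least $1/4$, so $\Cov(g_k,g_l)\ge\rho_{kl}/4\ge0$.

Write $g_k=\ip\zeta{f_k}$ with unit vectors $f_k$. Put $B=\|\sum_kf_k\|\ge\sqrt D/2\ge8\sqrt r$ and $f=\sum_kf_k/B$. The numbers $a_k=\ip f{f_k}$ lie in $[0,1]$ and sum to $B$. The Gaussian distribution function satisfies $2\Phi(a)\ge e^{a/2}$ on $[0,1]$, by log-concavity and the values at the endpoints. By Slepian's inequality~\cite{Sle62}, nonnegative correlations can only increase an orthant probability, so
\[
\Pr[\ip{\zeta+f}{f_k}\ge0\text{ for all }k]\ge\prod_k\Phi(a_k)\ge2^{-r}e^{4\sqrt r}.
\]
The density of $\zeta+f$ relative to that of $\zeta$, evaluated at $\zeta+f$, is $e^{\ip\zeta f+1/2}$. Also $\Pr[\ip\zeta f>2\sqrt r]\le e^{-2r}$. So the left side is at most $e^{-2r}+e^{2\sqrt r+1/2}\pi$. Hence $\pi\ge2^{-r}e^{\sqrt r}$ for large $r$.

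{\bf Averaging}. If the reduction has completeness $c\ge C/r$, then templates with $c_*\ge c/2$ have probability at least $c/2$. So one of the three assignments has limiting value at least $(c/6)2^{-r}e^{r^{1/3}}$. For large $r$ this exceeds $e^{r^{1/3}/2}s_0$. Taking $n$ large and correcting the weight by Lemma~\ref{lem:rescale} proves part (b). \qed

\appendix

\section{Fractional Optima and Variable Weights}\label{app:weights}

{\bf Comparison with robust soundness}. Suppose every Boolean assignment of weight $\mu(1\pm\sqrt\gamma)$ has value at most $s$, as~\cite{GL23} require. Round an assignment of weight $\mu$ independently. The expected value is unchanged, and the weight has variance at most $\mu\max_iw_i$. By Chebyshev's inequality,
\[
\Frac_\mu\le s+\frac{\max_iw_i}{\mu\gamma}.
\]
In~\cite{GL23} the weights are inverse polynomial in the number $n$ of variables, and $n^{-1/C}\le\gamma\le\mu^{10r}$ for a large constant $C$. So the error is negligible compared with $\mu^r\le\Frac_\mu$.

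{\bf Equal weights}. Suppose there are $N$ equally weighted variables and $\mu N$ is an integer. Round independently, and then flip a uniformly random set of ones, or of zeros, to reach weight exactly $\mu$. Any fixed variable is flipped with probability $O(1/(\mu\sqrt N))$. So $\Frac_\mu\le\Opt_\mu+O(r/(\mu\sqrt N))$.

{\bf Removing weights and repetitions from $\cH$}. Fix a large constant $L$. Replace each variable $v$, of weight $w_v$, by $N_v\ge L$ copies. We can arrange that the total $N$ is polynomial, that $\mu N$ is an integer, and that $\sum_v|N_v/N-w_v|\le1/L$. Replace each constraint by a uniformly random tuple of distinct copies of its variables, and round the constraint weights to rationals within total error $1/L$. Call the result $\cH'$.

Given an assignment of $\cH'$ of weight $\mu$, average it over the copies of each variable. This gives an assignment of $\cH$ whose weight and value differ by $O_r(1/L)$. By Lemma~\ref{lem:rescale}, $\Frac_\mu(\cH')\le\Frac_\mu(\cH)+O_{r,\mu}(1/L)$.

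Conversely, let $x$ be an assignment of $\cH$ of weight $\mu$. Use Lemma~\ref{lem:rescale} to arrange that $\sum_vN_vx_v=\mu N$. Round each $N_vx_v$ up or down while keeping the sum, and set that many copies of $v$ to $1$. This gives $\Opt_\mu(\cH')\ge\Frac_\mu(\cH)-O_{r,\mu}(1/L)$.

\end{document}
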